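# Stability of KdV–Burgers fronts for |ν| ≤ 3.9 without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barker, Bronski, Hur and Yang proved that the KdV–Burgers front attracts arbitrarily large perturbations when the dispersion parameter satisfies $|\nu|\in[0,\frac14]\cup[0.2533,3.9]$. Their proof is computer-assisted. We give a short elementary proof for all $|\nu|\le3.9$, including their spectral statement. No differential equation is solved numerically, and every step can be checked by hand.

## 1. Results and background

The KdV–Burgers equation
$$u_t+uu_x=u_{xx}+\nu u_{xxx}$$
has a stationary front $\phi$, unique up to translation, satisfying
$$\nu\phi''+\phi'=\tfrac12(\phi^2-1),\qquad \phi(\mp\infty)=\pm1. \tag{1}$$
The front is monotone exactly when $|\nu|\le\frac14$ (Bona and Schonbek [2]). Put
$$\mathcal H_\varepsilon=-(1-\varepsilon)\frac{d^2}{dx^2}+\tfrac12\phi',\qquad 
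Q_\varepsilon(w)=\int\Big((1-\varepsilon)w'^2+\tfrac12\phi'w^2\Big)dx .$$

**Theorem 1.** *Let $|\nu|\le3.9$ and let $\phi$ solve (1). For all sufficiently small $\varepsilon\ge0$, the operator $\mathcal H_\varepsilon$ has exactly one negative eigenvalue.*

The second theorem concerns the more general equation
$$u_t+uu_x=u_{xx}+\mathcal Lu. \tag{2}$$
Here $\mathcal L$ is a Fourier multiplier that preserves real functions and has a purely imaginary symbol vanishing at $0$. By a solution we mean a global one with
$$u-\phi\in C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2).$$
This class includes the global $H^2$ solutions whose existence is a standing assumption in [1]. For existence in this class for KdV–Burgers, see [5, Appendix].

**Theorem 2.** *Let $\phi$ be a stationary solution of (2) with $\phi(\mp\infty)=\pm1$, $\phi'\in H^1$ and $(1+|x|)\phi'\in L^1$. Suppose that $\mathcal H_\varepsilon$ has exactly one negative eigenvalue for some $\varepsilon\in(0,1)$. Then for every solution $u$ there is a shift $\xi(t)$ such that $v=u-\phi(\cdot-\xi(t))$ satisfies*
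$$\frac{d}{dt}\|v\|_2^2\le-2\varepsilon\|v_x\|_2^2 .$$
*Moreover, as $t\to\infty$, we have $\|v_x\|_2\to0$ and $\|v\|_p\to0$ for all $2<p\le\infty$.*

Together these show that the KdV–Burgers front is asymptotically and orbitally stable for every $|\nu|\le3.9$, under perturbations of any size.

### Previous results

Pego [7] proved stability of monotone fronts under small perturbations.

Barker, Bronski, Hur and Yang proved Theorem 2 for $H^2$ data [1, Theorem 2.1]. They proved Theorem 1 for $|\nu|\in[0,\frac14]\cup[0.2533,3.9]$ [1, Theorem 5.1]. The second interval requires validated series for invariant manifolds, a Newton–Kantorovich argument, and Chebyshev interpolation over many small $\nu$-intervals, all run in interval arithmetic.

Chen, Eun, Kang and Shen gave analytic proofs of $L^2$ contraction and stability for monotone fronts [4] and for $\frac14<|\nu|<\frac12$ [5]. The latter closes the gap in [1]. It proceeds by estimating the profile on each of its infinitely many intervals of monotonicity. For $\frac12<|\nu|\le3.9$, the only proof I know of is the computer-assisted one; see also the recent account in [3].

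### What is new

The contribution is the proof. We construct a supersolution of the Riccati equation $r'+r^2=\phi'/2$ that has a single pole.

- On the leading edge of the front, $r$ is an explicit rational function of $\phi$, the same for every $\nu\in(0,3.9]$ (Section 2).
- On the tail, one Lyapunov function controls all the oscillations at once. Convexity in $\nu$ reduces its verification to $\nu=0$ and $\nu=3.9$ (Section 3).

Monotone and oscillatory fronts are treated together. In Theorem 2, a $2\times2$ determinant replaces the resolvent and Jost function analysis of [1].

The arithmetic consists of a few displayed polynomial expansions and one small table. All decimals are exact numbers. The constants have to be fairly precise, because numerically a second eigenvalue appears at $\nu\approx4.096$ [1].

Counting eigenvalues by Riccati supersolutions is the classical method of Jacobi and Picone. Algebraic lower bounds for $|\phi'|$ in terms of $\phi$ are also used in [4, 5]. The shifted energy method in Section 5 is that of Kang and Vasseur [6] and of [1].

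## 2. The leading edge

The symmetry $(x,\phi,\nu)\mapsto(-x,-\phi,-\nu)$ lets us take $\nu\ge0$. The case $\nu=0$ is explicit and is treated in Section 4. In Sections 2 and 3 let $0<\nu\le3.9$, and put
$$\kappa=\sqrt{\nu/3.9}\in(0,1],\qquad a=1-\phi,\qquad z=1+\phi=2-a .$$
Equation (1) can be written as either of
$$\nu a''+a'=\tfrac12az,\qquad \nu z''+z'=-z+\tfrac12z^2. \tag{3}$$

Both end states are hyperbolic equilibria, so $\phi'$ and $\phi''$ decay exponentially. The left state is a saddle. Hence $a'/a\to\mu$ as $x\to-\infty$, where $\mu>0$ and $\nu\mu^2+\mu=1$.

The energy $\frac\nu2z'^2-\frac16(z+1)(z-2)^2$ vanishes at $-\infty$ and has derivative $-z'^2$. It is therefore nonpositive, which gives $z\ge-1$. It also shows that $z=2$ would force $z'=0$, and then $z\equiv2$. Thus
$$-1\le z<2\quad\text{on }\mathbb R. \tag{4}$$

For $0\le a\le2$ write $d=5-2a=1+2z\in[1,5]$, and define
$$P(a)=\frac1{48}\Big(28-d^2-\frac{15}d\Big)=a\,\frac{d^2+5d-3}{24d}.$$
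Then $P>0$ on $(0,2]$, $P(2)=\frac14$, and $P'(0)=\frac{47}{120}$.

Since $3.9(\frac{47}{120})^2+\frac{47}{120}<1$, we have $\mu>P'(0)$. So $a'>P(a)$ near $-\infty$. Let $x_1$ be the first point at which $a=2$ or $a'=P(a)$. It exists because $a'-P(a)\to-\frac14$ as $x\to+\infty$. By definition,
$$a'>P(a)>0\quad\text{on }(-\infty,x_1). \tag{5}$$

**Lemma 3.** *At $x_1$ one of the following holds:*

*(i) $z=0$ and $0\le\nu a'\le1.162\,\kappa$;*

*(ii) $\nu\le2.4$, $\ 0\le z\le0.45$ and $0.25\le a'\le0.35$.*

*Proof.* **Suppose $a(x_1)<2$.** At $x_1$ we have $a'=P$, and
$$0\ge\nu\,(a'-P(a))'=\tfrac12az-P-\nu PP'=\frac{a\,D_\nu(d)}{576\,d^3},$$
where
$$D_\nu(d)=24d^2(5d^2-11d+3)-\nu(d^2+5d-3)(2d^3-15).$$

Clearly $D_0>0$ for $d\ge1.9$. Also, with $s=d-1.5$,
$$\begin{aligned}
D_{3.9}/0.3&=(d-2.6)^2\big[(5-d)(26d^2-22)+4.8d^2+52.72d+22.296\big]\\&\qquad+13.832d+7.87904,\\
D_{2.4}/2.4&=5.0625-2.625s+s^2(49.5+91s)+s^4(25-2s).
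\end{aligned}$$
So $D_{3.9}>0$ on $[1,5]$ and $D_{2.4}>0$ on $[1,2]$.

As $D_\nu$ is affine in $\nu$, the inequality $D_\nu(d)\le0$ forces first $d<1.9$ and then $\nu<2.4$. On $1\le d\le1.9$, the function $P$ increases with $d$ from $0.25$ to less than $0.35$. This gives (ii).

**Suppose $a(x_1)=2$.** On $(-\infty,x_1]$ let $Y=\nu a'/(\kappa a)>0$. Define
$$T(Y)=0.845Y^2+0.3Y-0.4595 .$$
We claim that $z>T(Y)$ on this interval.

The limit of $Y$ at $-\infty$ satisfies $Y^2+Y/\kappa=3.9$, so it is less than $1.5372$. Since $T(1.5372)<2$, the claim holds near $-\infty$.

At a first point where $z=T(Y)$ we would have $Y<1.55$, because $T(1.55)>2$. There, (3) and $\kappa\le1$ give
$$\begin{aligned}
\frac\nu\kappa\,(z-T(Y))'&=-aY+T'(Y)\big(Y/\kappa+Y^2-1.95z\big)\\
&\ge-(2-T)Y+T'(Y)\big(Y+Y^2-1.95T\big)\\
&=-0.2496975Y^3+0.807025Y^2-0.82071775Y+0.2688075\\
&\ge(Y-0.82)^2(0.3975-0.2497Y)+(0.0015-0.00092Y)>0 .
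\end{aligned}$$
The inequality that starts the last line holds coefficient by coefficient. A positive derivative is impossible at a first zero, so the claim holds.

At $x_1$ it gives $T(Y)<0<T(0.581)$. Hence $\nu a'=2\kappa Y<1.162\kappa$, which is (i). ∎

## 3. The tail

**Proposition 4.** *The solution of*
$$\sigma'=-\tfrac12(z+\sigma)^2,\qquad\sigma(x_1)=0.24 \tag{6}$$
*exists and is positive on $[x_1,\infty)$.*

We first construct an auxiliary function of $\sigma$. It involves neither $\phi$ nor $\nu$.

**Lemma 5.** *There is a continuous function $\beta\ge0$ on $[0,0.24]$ such that, with*
$$I(\sigma)=\int_0^\sigma\beta,\qquad \alpha(\sigma)=\tfrac15I(\sigma)+0.2206\sigma-1.0461\sigma^2-0.477\sigma^3,$$
*we have $\beta^2\le8.56\,\alpha$ everywhere, and $I(0.24)\ge0.0727$.*

*Proof.* Set $\beta(0)=0$, give $\beta$ the values in the table, and let $\beta^2$ be affine between consecutive nodes. Over an interval where $\beta$ has end values $b$ and $c$, the integral of $\beta$ is $0.02\,(b^2+bc+c^2)/(b+c)$. This gives the remaining rows.

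| $\sigma$ | .03 | .06 | .09 | .12 | .15 | .18 | .21 | .24 |
|---|---|---|---|---|---|---|---|---|
| $\beta=$ | .237 | .320 | .366 | .387 | .383 | .352 | .279 | .070 |
| $I\ge$ | .00474 | .01315 | .02346 | .03476 | .04631 | .05734 | .06684 | .07270 |
| $8.56\alpha\ge$ | .0565 | .1026 | .1346 | .1501 | .1472 | .1241 | .0782 | .0054 |
| $\beta^2\le$ | .0562 | .1024 | .1340 | .1498 | .1467 | .1240 | .0779 | .0049 |

So $G=8.56\alpha-\beta^2$ is nonnegative at the nodes. On every interval after the first, $\beta'<4$, and hence $\alpha''<0$. Thus $G$ is concave on each of these intervals, and so nonnegative.

On the first interval $\beta=\sqrt{1.8723\,\sigma}$. There $G/\sigma$ is concave, and its limit at $0$ is $8.56\cdot0.2206-1.8723>0$. So $G\ge0$ there too. ∎

*Proof of Proposition 4.*

**Step 1: a Lyapunov function.** Put
$$\rho=z+\sigma,\qquad p=1-\frac\nu{20},\qquad m=pz+1.2\sigma,\qquad \eta=\nu z'+m,$$
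$$n(z,\sigma)=z^2-\frac{z^3}3+0.4\rho^3-\frac{pz^2}{20}-0.12\,\sigma z .$$
The partial derivatives of $n$ are
$$n_z=2z-z^2+1.2\rho^2-\frac m{10},\qquad n_\sigma=1.2\rho^2-0.12z .$$
The function $n$ is chosen so that (3) and (6) give
$$\eta'=-\frac\eta{20}-\frac{n_z}2,\qquad \nu z'=\eta-m .$$

Define
$$\begin{aligned}
\Phi_0(\sigma)&=3.4\sigma-2\sigma^2,\\
\Phi_1(\sigma)&=2I(\sigma)+2.31679\sigma+1.3564\sigma^2+0.48\sigma^3,\\
\Phi&=(1-\kappa^2)\Phi_0+\kappa^2\Phi_1,
\end{aligned}$$
and let
$$B=\eta^2+\nu\,n(z,\sigma)-\Phi(\sigma).$$
When we differentiate $B$, the terms $\eta n_z$ cancel. We obtain
$$B'+\frac B{10}=H:=\frac{\nu n-\Phi}{10}-m\,n_z+\frac{\rho^2}2\big(\Phi'(\sigma)-\nu n_\sigma\big). \tag{7}$$

**Step 2: $H\le0$ whenever $0\le\sigma\le0.24$ and $z\ge-1$.** For fixed $z$ and $\sigma$, $H$ is a polynomial of degree at most two in $\nu$. Its $\nu^2$ coefficient is $z^2/2000\ge0$. By convexity it suffices to check $\nu=0$ and $\nu=3.9$. In both cases we substitute $z=\rho-\sigma$.

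For $\nu=0$,
$$H=-\sigma(0.34-0.604\sigma-0.2\sigma^2)+\sigma(1.64+0.6\sigma)\rho-(0.2+0.2\rho+4.04\sigma)\rho^2 .$$
If $-1\le\rho\le0$, all three terms are nonpositive. If $\rho\ge0$, then
$$H\le-\sigma(0.18-1.8\rho+4.5\rho^2)=-0.18\,\sigma(1-5\rho)^2\le0 .$$

For $\nu=3.9$,
$$\begin{aligned}
H={}&-\tfrac1{10}\Phi_1+1.226705\sigma^2+0.525\sigma^3+\big(\tfrac12\Phi_1'-1.170895-1.533\sigma\big)\rho^2-2.34\rho^4\\
&+(0.08819\sigma-0.375\sigma^2)\rho+0.099\rho^3 .
\end{aligned}$$
On $[0,0.24]$ we have $|0.08819\sigma-0.375\sigma^2|\le0.0883\sigma-0.36\sigma^2$. Also $|\rho|\le2\rho^2+\frac18$. So the second line is at most
$$(0.0883\sigma-0.36\sigma^2+0.1\rho^2)\big(2\rho^2+\tfrac18\big).$$
Inserting this bound and the definition of $\Phi_1$, and then using Lemma 5, we get
$$H\le-\alpha+\beta\rho^2-2.14\rho^4\le-\alpha+\frac{\beta^2}{8.56}\le0 .$$

**Step 3: $B(x_1)<0$.** At $x_1$ we have $\sigma=0.24$, and so
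$$\Phi_0=0.7008,\qquad\Phi_1>0.786,\qquad\eta=pz+0.288-\nu a' .$$

In case (i) of Lemma 3, $\nu n=0.4\nu\sigma^3<0.0216\kappa^2$. If $\eta\ge0$, then
$$\eta^2+\nu n<0.288^2+0.0216<\Phi.$$
If $\eta<0$, then $|\eta|\le1.162\kappa-0.288\le0.874\kappa$, and
$$\eta^2+\nu n<(0.7639+0.0216)\kappa^2<\kappa^2\Phi_1\le\Phi .$$

In case (ii), regard $B$ as a function of $(\nu,z,a')$ on the box $[0,2.4]\times[0,0.45]\times[0.25,0.35]$. It is convex in each variable separately, so it suffices to check the corners.

- If $\nu=0$, then $\eta^2\le0.738^2<0.7<\Phi$.
- If $\nu=2.4$ and $z=0$, then $\eta^2+\nu n\le0.552^2+0.014<0.75<\Phi$.
- If $\nu=2.4$ and $z=0.45$, then $\eta^2+\nu n\le0.156^2+2.4\cdot0.282<0.75<\Phi$.

**Step 4: conclusion.** The function $\sigma$ is nonincreasing. By (4), (7) and Step 2, $e^{x/10}B$ is nonincreasing as long as $\sigma\ge0$. So $B$ stays negative. But at a point where $\sigma=0$ we would have
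$$B=\eta^2+\nu z^2\Big(1-\frac p{20}+\frac z{15}\Big)\ge0 .$$
Hence $\sigma$ remains in $(0,0.24]$ and exists for all $x\ge x_1$. ∎

## 4. Proof of Theorem 1

The essential spectrum of $\mathcal H_\varepsilon$ is $[0,\infty)$. By the min–max principle, its number of negative eigenvalues is the largest dimension of a subspace of $H^1$ on which $Q_\varepsilon$ is negative definite.

Take $\chi\in C_c^\infty$ with $\chi(0)=1$, and let $\chi_L(x)=\chi(x/L)$. As $L\to\infty$,
$$Q_\varepsilon(\chi_L)\to\tfrac12\int\phi'=-1. \tag{8}$$
So there is at least one negative eigenvalue. To exclude a second, we find a point $x_0$ such that $Q_\varepsilon(w)\ge0$ whenever $w(x_0)=0$.

**The supersolution.** Let $0<\nu\le3.9$, and put $W(a)=3d^2-28$. Then $PW_a=(d^3-28d+15)/4$, so $(PW_a)_a=-W/2$. Therefore
$$R(a):=\frac{PW_a}W=\frac{12\,d\,P}{28-3d^2}$$
satisfies
$$R_a=-\frac12-\frac{R^2}P,\qquad R(2)=0.12 .$$

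On $(0,2]$, $R$ has no zero and has a single pole, at $d=\sqrt{28/3}$. By (5) and Lemma 3, $d$ decreases along $(-\infty,x_1]$ from $5$ to a value at most $1.9$. So it passes the pole at exactly one point $x_0<x_1$. Define
$$r=R(a)\quad\text{for }x<x_1,\ x\ne x_0,\qquad\qquad r=\tfrac12(z+\sigma)\quad\text{for }x>x_1,$$
with $\sigma$ from Proposition 4.

Let $S=\frac12\phi'-r'-r^2$. By (5) and (6),
$$S=r^2\Big(\frac{a'}{P(a)}-1\Big)>0\quad\text{for }x<x_1,\qquad S=0\quad\text{for }x>x_1 .$$
Beyond the pole, $R-z/2$ has $a$-derivative $-R^2/P<0$, and it equals $0.12$ at $a=2$. Hence the jump $J=r(x_1^-)-r(x_1^+)$ is nonnegative.

For $w\in C_c^\infty(\mathbb R\setminus\{x_0\})$, integration by parts now gives
$$Q_0(w)=\int(w'-rw)^2+\int Sw^2+Jw(x_1)^2\ \ge\ \int Sw^2. \tag{9}$$

If $\nu=0$, then $\phi=-\tanh(x/2)$ and $\phi''=\phi\phi'$. In this case (9) holds with $x_0=0$, $r=\phi'/\phi$, $S=-\phi'/2>0$, $J=0$ and any $x_1>0$.

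**Passing to $\varepsilon>0$.** Let $X$ be the Hilbert space of $w\in H^1_{\rm loc}$ with $w'\in L^2$ and $w(x_0)=0$, normed by $\|w'\|_2$. Its elements satisfy
$$w(x)^2\le|x-x_0|\,\|w'\|_2^2.$$
By dominated convergence, $b(w)=-\frac12\int\phi'w^2$ is sequentially weakly continuous on $X$. So it attains a maximum $\theta$ on the closed unit ball.

The space $C_c^\infty(\mathbb R\setminus\{x_0\})$ is dense in $X$. By Fatou's lemma, the inequality $Q_0(w)\ge\int Sw^2$ therefore holds on all of $X$. In particular $\theta\le1$.

Suppose $\theta=1$. Then a maximizer $w\neq0$ has $Q_0(w)=0$, so it vanishes on $(-\infty,x_1)$. It also minimizes $Q_0$ on $X$, so it solves $w''=\phi'w/2$ on $(x_0,\infty)$. Since $x_0<x_1$, uniqueness for this linear equation gives $w\equiv0$, a contradiction.

Thus $\theta<1$, and $Q_\varepsilon\ge0$ on $X$ for $0\le\varepsilon<1-\theta$. ∎

## 5. Proof of Theorem 2

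**A rank-one inequality.** Let $Q_\varepsilon(\cdot,\cdot)$ be the bilinear form of $Q_\varepsilon$, and let $w\in H^1$. The limit (8) holds for the present $\phi$, so $Q_\varepsilon(\chi_L)<0$ for large $L$. By hypothesis, $Q_\varepsilon$ is not negative definite on any two-dimensional subspace. Hence
$$Q_\varepsilon(\chi_L)\,Q_\varepsilon(w)-Q_\varepsilon(w,\chi_L)^2\le0 .$$
As $L\to\infty$, $Q_\varepsilon(w,\chi_L)\to\frac12\int\phi'w$. Therefore
$$Q_\varepsilon(w)+\frac14\Big(\int\phi'w\Big)^2\ge0. \tag{10}$$

**Contraction.** Write $\phi_\xi=\phi(\cdot-\xi)$, and define the shift by
$$\dot\xi=-\frac14\int\phi_\xi'\,(u-\phi_\xi)\,dx=-\frac14\int\phi'(x)\,u(x+\xi,t)\,dx,\qquad\xi(0)=0 .$$
The right side is continuous, and it is Lipschitz in $\xi$ with constant $\frac14\|\phi'\|_2\|u_x(t)\|_2$. So $\xi$ exists for all $t\geq0$.

The difference $v=u-\phi_\xi$ solves
$$v_t=v_{xx}+\mathcal Lv+F,\qquad F=-(\phi_\xi v)_x-vv_x+\dot\xi\,\phi_\xi' .$$
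The operator $\mathcal L$ contributes nothing to the $L^2$ and $H^1$ energy identities. To justify this, project onto the frequencies $k$ with $|k|+|\widehat{\mathcal L}(k)|\le N$ and let $N\to\infty$. Applying (10) to $v(\cdot+\xi)$, we obtain
$$\frac12\frac d{dt}\|v\|_2^2=-\int\Big(v_x^2+\tfrac12\phi_\xi'v^2\Big)-\frac14\Big(\int\phi_\xi'v\Big)^2\le-\varepsilon\|v_x\|_2^2 .$$
In particular, $\|v\|_2$ and $\dot\xi$ are bounded, and $\zeta=\|v_x\|_2^2$ is integrable on $[0,\infty)$.

**Decay.** Since $\|v\|_\infty^2\le\|v\|_2\|v_x\|_2$, we have $\|F\|_2\le C(1+\zeta)$ for a constant $C>0$. Thus, for almost every $t$,
$$\dot\zeta=-2\|v_{xx}\|_2^2-2\int v_{xx}F\le\tfrac12\|F\|_2^2\le C^2(1+\zeta)^2 .$$
The function $g=\zeta/(1+\zeta)$ is therefore integrable and satisfies $\dot g\le C^2$.

We finish as in Barbalat's lemma. For $\delta>0$ and $t\ge\delta$,
$$g(t)\le\frac1\delta\int_{t-\delta}^tg+C^2\delta .$$
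Letting $t\to\infty$ and then $\delta\to0$ shows that $g\to0$. Hence $\|v_x\|_2\to0$ and $\|v\|_\infty\to0$. Finally, for $2<p<\infty$,
$$\|v\|_p\le\|v\|_2^{2/p}\|v\|_\infty^{1-2/p}\to0 .\qquad∎$$
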